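# Reciprocity and ageing in complex systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** When do the quakes of an interacting system follow log-Poisson statistics? For the Tangled Nature model of evolution, the evidence has come from simulations. Here we derive the statistics in the limit of large populations, long genomes and rare mutations. For sparse, strong interactions we give a necessary and sufficient condition for ageing. For a family of partly reciprocal couplings, the growth law is decided by one explicit number $\Delta$, which measures how much more an invader receives than it returns. The number of quakes grows as $\ln t/(1-\Delta)$ for $\Delta<1$, as $(\ln t)^2$ at $\Delta=1$, and as a computable power of $t$ for $\Delta>1$. Within this family the log-Poisson law holds only at $\Delta=0$, and we obtain the exact over-dispersion for $0<\Delta<1$. With power-law couplings, the logarithmic regime and its threshold persist at every connectance. With independent sparse couplings, the population records are log-Poisson although the system does not age.

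---

Anderson, Jensen, Oliveira and Sibani [1] proposed that complex systems evolve through abrupt transitions, or quakes, whose times form a Poisson process in $\ln t$, as the records of a noise signal do [2]. They supported this with simulations of a superconductor and of the Tangled Nature model [3]. Two matters were left unsettled for the latter. The mean and variance of the quake count grew with different slopes, which was tentatively put down to over-counting. Moreover, the events counted were records of the population size, whose relation to the actual transitions was unclear. Later work identified the transitions with invasions of a small core of species, and tested an assumed log-Poisson law numerically [4,5]. To our knowledge, the law has not been derived from the interactions of the model. We derive it in a standard limit, as one endpoint of a family of laws, and settle both matters in that limit.

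Why should an invasion leave an ecosystem more stable than it found it? A mutant succeeds if it receives more from the residents than they receive themselves. What it gives in return plays no part in its success. Yet the next invader need only outdo one member of the new community. Each quake therefore raises one barrier and may lower another, and the long time behaviour depends on the balance between these effects.

Several earlier results are close to ours. Becker and Sibani [4] formulated the invasion barrier, observed that a mutant is usually linked to a single core species, and asked what power-law couplings would do. Mahadevan and Fisher [6] studied diverse communities by simulation, mean field theory and scaling arguments. They found continual turnover for nonreciprocal interactions, and a decelerating phase in Lotka–Volterra models with weak asymmetry. The closest mathematical precedent is the transition in adaptive walks and generalised records that occurs when an imposed handicap equals the mean of an exponential overshoot [7]. Here the handicap is random and is generated by the ecology.

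It is also known that multiplicative waiting time rules give counts with unequal logarithmic slopes [8], that traps give power-law counts [9], and that stationary signals can have scale invariant record times [10]. Our contribution is to show which behaviour a given law of interactions produces, with exact constants.

We now define the model. Genotype $a$ has abundance $n_a$ and frequency $x_a=n_a/N$, where $N=\sum_a n_a$. For large populations,

$$
\dot n_a=n_a\,[\,p(Cf_a-\mu N)-p_{\rm kill}\,],\qquad f_a=\sum_bJ_{ab}x_b,\qquad p(H)=\frac1{1+e^{-H}},\tag{1}
$$

with $C,\mu>0$, $0<p_{\rm kill}<1/2$ and $J_{aa}=0$. Two genotypes are linked with probability $\theta$, the connectance. If they are unlinked, both couplings vanish. If they are linked, $(J_{ab},J_{ba})$ is drawn from a law that is invariant under exchange, with a continuous marginal symmetric about zero. Different pairs are independent. We write $\bar F(y)=P(J>y)$ for the marginal tail and $\langle\cdot\rangle$ for expectations. At an equilibrium all residents share one value $f_a=E$, and

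$$
\mu N=CE+\ln(1/p_{\rm kill}-1).\tag{2}
$$

We use the usual rare-mutation description [11], taken here as the definition of the process. Mutants are new genotypes and arrive at unit Poisson rate, so $t$ is proportional to the number of elementary updates. The lineage of a mutant $m$ survives as a branching process with probability $(1-p_{\rm kill})\phi(f_m-E)$, where

$$
\phi(y)=\max(1-e^{-Cy},0).
$$

The constant factor is absorbed into the unit of time. When a lineage survives, Eq. (1) is run from a small mutant abundance to its limit, instantaneously on the scale of $t$. If the survivors are mutually unlinked, neutral drift leaves one of them. Each such invasion is a *quake*. The $k$th occurs at time $t_k$, and $Q(t)$ is their number up to time $t$. Below, $c$ denotes a positive constant that may change from line to line.

The following lemma determines the outcome of the quakes we need. A *pair* $(a,b)$ is an equilibrium with $J_{ab},J_{ba}>0$. It has $x_b/x_a=J_{ba}/J_{ab}$ and $1/E=1/J_{ab}+1/J_{ba}$.

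**Lemma.** *Let $m$ invade the pair $(a,b)$, with $J_{ma}>J_{ba}$, and put $w=\max(|J_{bm}|,|J_{mb}|)$.*

*(i) Suppose $J_{am}>0$, and put $R=\max(J_{ba}/J_{ab},J_{ma}/J_{am})$. If $w<\min(J_{ab},J_{am})$ and $(1+2R)w<J_{ma}-J_{ba}$, the outcome is the pair $(a,m)$.*

*(ii) If $J_{am}<0$ and $w=0$, then $a$ dies out.*

*Proof.* Under Eq. (1), $N$ is bounded above, so the arguments of $p$ are bounded. Hence the time derivative of $\ln(x_i/x_j)$ is $f_i-f_j$ times a factor lying between two positive constants.

(i) We have

$$
\begin{aligned}
f_a-f_b&=(J_{ab}x_b-J_{ba}x_a)+(J_{am}-J_{bm})x_m,\\
f_a-f_m&=(J_{am}x_m-J_{ma}x_a)+(J_{ab}-J_{mb})x_b .
\end{aligned}
$$

The first is positive when $x_b/x_a>R$, and the second when $x_m/x_a>R$. Both ratios therefore stay at most $R$, and $x_a\ge1/(1+2R)$. It follows that

$$
f_m-f_b\ge \frac{J_{ma}-J_{ba}}{1+2R}-w>0,
$$

so $x_b\to0$. Then $f_m-f_a=J_{ma}x_a-J_{am}x_m+o(1)$, which drives $x_m/x_a$ to $J_{ma}/J_{am}$. Finally $\dot N/N=p(CE-\mu N)-p_{\rm kill}+o(1)$, with the $E$ of the new pair, so $N$ tends to the value (2).

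(ii) Here $f_m-f_b=(J_{ma}-J_{ba})x_a$. If the time integral of $x_a$ diverged, $x_b/x_m$ would tend to zero. Eventually $f_m-f_a\ge J_{ma}x_a+|J_{am}|x_m/2$ would exceed a positive constant, and $x_a$ would decay exponentially, a contradiction. So the integral is finite. Since $\dot x_a$ is bounded, $x_a\to0$. ∎

The same argument with $x_b=0$ covers a lone resident.

Consider first the limit $\theta\to0$, $C\to\infty$, with time in units of $1/\theta$. Mutants with two links then have vanishing rate, and $\phi$ becomes a step function. By the Lemma we obtain the *sparse model*:

> Each resident $a$ meets linked mutants $m$ at unit rate. A quake occurs if $J_{ma}$ exceeds $J_{ba}$, where $b$ is the partner of $a$, or exceeds zero if $a$ is alone. The new state is the pair $(a,m)$ if $J_{am}>0$, and a lone species otherwise.

A lone species is invaded at rate $\Lambda=1/2$, and a pair at rate

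$$
\Lambda=\bar F(J_{ab})+\bar F(J_{ba})\le1 .
$$

Unless stated otherwise we start from a lone species. The first result says when the activity dies down, for any law of couplings.

**Theorem 1.** *Let $I=\langle[\bar F(J_{ab})+\bar F(J_{ba})]^{-1}\rangle$, averaged over a random link. In the sparse model, $\liminf\langle Q(t)\rangle/t>0$ if $I<\infty$, and $\langle Q(t)\rangle/t\to0$ if $I=\infty$.*

*Proof.* The mean of $Q$ is the time integral of the mean of $\Lambda$. Take $\epsilon<1/4$. Links are offered at rate at most 2, and an accepted link lasts a mean time $1/\Lambda$. So at any time the probability that $\Lambda<\epsilon$ is at most $2\langle\Lambda^{-1};\Lambda<\epsilon\rangle$, where the average is over links. If $I<\infty$ this is below $1/2$ for small $\epsilon$, and $\langle Q(t)\rangle\ge\epsilon t/2$.

Now let $I=\infty$, and let $u(t)$ be the mean time spent before $t$ in states with $\Lambda>2\epsilon$. In such a state, some resident accepts every link with $\Lambda<\epsilon$. Counting the time these links occupy before $2t$ gives

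$$
2t\ge u(t)\,\big\langle(1-e^{-\Lambda t})/\Lambda;\ \Lambda<\epsilon\big\rangle .
$$

The average diverges with $t$, so $u(t)=o(t)$. Since $\langle Q(t)\rangle\le2\epsilon t+u(t)$ and $\epsilon$ is arbitrary, the claim follows. ∎

Ordinary correlation is not enough for ageing. For jointly Gaussian couplings with correlation $-1<\rho<1$, the tail of their sum gives $P(\Lambda<\epsilon)\le\epsilon^{2/(1+\rho)+o(1)}$, so $I<\infty$. Exceptionally large couplings must tend to occur together. We therefore consider

$$
J_{ma}=g(V),\qquad J_{am}=g(U),\qquad V=S+A,\qquad U=S-A .\tag{3}
$$

The shared part $S$ has density $e^{-|s|}/2$. The asymmetry $A$ is independent of $S$ and has any symmetric law with $|A|\le\ell<\infty$. The function $g$ is odd, continuous and strictly increasing, so the couplings may be bounded, Gaussian, exponential or power-law distributed. We call $U$ and $V$ the *levels* of the link. Put $M=\langle\cosh A\rangle$ and

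$$
\Delta=\frac{2\langle A\sinh A\rangle}{M},\qquad
\sigma^2=1-\Delta^2+\frac2M\Big\langle\frac{A^2\cosh2A}{\cosh A}\Big\rangle,\tag{4}
$$

$$
\psi(s)=\frac1{(1-s)M}\Big\langle\frac{\cosh^2[(1-s)A]}{\cosh A}\Big\rangle\qquad(s<1).\tag{5}
$$

**Theorem 2.** *For the sparse model with couplings (3), started from a lone species or a pair, the following hold as $t\to\infty$.*

*(i) If $\Delta<1$, put $r=1/(1-\Delta)$. Then $Q(t)/\ln t\to r$ almost surely, and*

$$
\frac{Q(t)-r\ln t}{\sqrt{\ln t}}\ \Rightarrow\ \mathcal N(0,\sigma^2r^3).
$$

*The ratio of this variance to the rate is $D=\sigma^2r^2\ge r^2$. If $A\equiv0$, the quakes coincide after a finite random time with a Poisson process of intensity $dt/t$. Otherwise $D>1$, and they are not log-Poisson at any rate.*

*(ii) If $\Delta=1$, then $\sigma^2Q(t)/(\ln t)^2$ converges in law to the exit time of standard Brownian motion from $[-1,1]$.*

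*(iii) If $\Delta>1$, then $\ln Q(t)/\ln t\to\alpha$ almost surely, where $\alpha$ is the unique root of $\psi(\alpha)=1$ in $(0,1)$.*

*Proof.* Let $Z_k$ be the barrier cleared by the $k$th invader. Thus $Z_k=g^{-1}(J_{ba})$ if it links to $a$ in the pair $(a,b)$, and $Z_k=0$ if $a$ is alone. Given the past, the new link has the law (3) conditioned on $V>Z_k$. Hence $Z_k$ is a Markov chain. We show that above $z_0=3\ell+1$ it is exactly a random walk.

For $v\ge\ell$, the density of $V$ given $A$ is $e^{-v}e^{A}/2$. So if $Z_k\ge z_0$, the overshoot $V-Z_k$ is a unit exponential. It is independent of $A$, whose law is reweighted by $e^A/M$. In particular, $V-U$ has mean $\Delta$ among successful invaders.

Both new levels exceed $\ell$. They are challenged at rates $Me^{-V}/2$ and $Me^{-U}/2$, so the next barrier is $U=V-2A$ with probability $e^{2A}/(1+e^{2A})$, and is $V$ otherwise. Therefore, when $Z_k\ge z_0$,

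$$
Z_{k+1}-Z_k=\xi=X-2A\chi,\tag{6}
$$

where $X$ is the overshoot and $\chi$ indicates that $U$ is the next barrier. The law of $\xi$ does not depend on the past. Averaging over the original law of $A$, and then using its symmetry,

$$
\langle e^{s\xi}\rangle=\frac1{(1-s)M}\Big\langle\frac{1+e^{2(1-s)A}}{2\cosh A}\Big\rangle=\psi(s).
$$

In the same way, the first two moments of $2A\chi$ are

$$
\frac1M\Big\langle\frac{Ae^{2A}}{\cosh A}\Big\rangle=\Delta,\qquad
\frac2M\Big\langle\frac{A^2e^{2A}}{\cosh A}\Big\rangle=\frac2M\Big\langle\frac{A^2\cosh2A}{\cosh A}\Big\rangle .
$$

So $\xi$ has mean $1-\Delta$ and variance $1+{\rm Var}(2A\chi)=\sigma^2\ge1$. We write $W_k$ for a sum of $k$ independent copies of $\xi$.

At low levels crude bounds suffice. For all $z\ge0$, $P(V>z)$ is within a constant factor of $e^{-z}$. Since $|U-V|\le2\ell$,

$$
P(Z_{k+1}\ge z_0\mid Z_k)\ge1/c\ \ \text{always},\qquad
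P(Z_{k+1}>y\mid Z_k)\le ce^{-y}\ \ \text{if }Z_k<z_0.\tag{7}
$$

For the same reason, the state preceding the $k$th quake has a mean lifetime within a constant factor of $e^{Z_k}$. Thus

$$
c^{-1}\sum_{j\le k}\eta_je^{Z_j}\le t_k\le c\sum_{j\le k}\eta_je^{Z_j},\tag{8}
$$

where the $\eta_j$ are unit exponentials, independent of each other and of the chain. By the Borel–Cantelli lemma, $j^{-2}\le\eta_j\le j$ eventually. So almost surely

$$
\ln t_k=\max_{j\le k}Z_j+O(\ln k).\tag{9}
$$

(i) A walk with positive drift has a positive probability of never falling below its starting point. With (7), this shows that $Z_k<z_0$ only finitely often, so $Z_k=W_k+O(1)$. Choose $\kappa>0$ with $\psi(-\kappa)<1$. Then

$$
P\Big(\max_{j\le k}W_j-W_k>y\Big)\le e^{-\kappa y}\sum_{n\ge0}\psi(-\kappa)^n .
$$

Taking $y=(2/\kappa)\ln k$ and using (9), we get $\ln t_k=W_k+O(\ln k)$ almost surely. Now $Q(t)<k$ exactly when $t_k>t$. The law of large numbers for $W_k$ gives the rate $r$. The central limit theorem, with $k=r\ln t+y\sqrt{\ln t}$, gives the variance $\sigma^2r^3$. A log-Poisson process would have $D=1$, whereas $r>1$ unless $A\equiv0$.

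If $A\equiv0$, the two levels of a pair are equal. Represent the mutants met by pairs as points $(t,\bar F(J))$ of a homogeneous Poisson process on $(0,\infty)^2$. After a finite time the quakes are precisely the points with record low second coordinate. The times of these records form a Poisson process of intensity $dt/t$ [12].

(ii) Let $Z'_1,Z'_2,\dots$ be the successive values of the chain that are at least $z_0$, and let $\xi_j$ be the increment following $Z'_j$. Define $L_1=0$ and $L_{j+1}=\max(L_j+\xi_j,0)$. Let $O_j$ be the largest amount by which the chain has exceeded $z_0$ on entering $[z_0,\infty)$, up to and including $Z'_j$. The start counts as an entry. By (7), $O_j=O(\ln j)$. Moreover,

$$
L_j\le Z'_j-z_0\le L_j+O_j .
$$

Indeed, a step that stays above $z_0$ preserves both inequalities, and a step that falls below $z_0$ forces $L_{j+1}=0$.

By Donsker's theorem, $L_{\lfloor ks\rfloor}/(\sigma\sqrt k)$ converges to reflected Brownian motion, which has the law of $|B_s|$. In particular $P(L_j=0)\to0$, so the mean number of falls before $Z'_j$ is $o(j)$. By (7), each fall lasts a bounded mean number of steps. The omitted steps are therefore a vanishing fraction in probability, and (9) gives

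$$
\frac{\ln t_k}{\sigma\sqrt k}\ \Rightarrow\ \max_{s\le1}|B_s| .
$$

Taking $k=y(\ln t)^2/\sigma^2$, we find $P(Q(t)<k)\to P(\max_{s\le y}|B_s|>1)$, as claimed.

(iii) The function $\psi$ is strictly convex, with $\psi(0)=1$, $\psi'(0)<0$ and $\psi(s)\to\infty$ as $s\to1$. So $\alpha$ exists and is unique.

For $0<s<\alpha$, (6) and (7) give $\langle e^{sZ_{k+1}}\rangle\le\psi(s)\langle e^{sZ_k}\rangle+c$, so these moments are bounded. Since $s<1$, (8) yields $\langle t_k^s\rangle\le ck$. Markov's inequality and Borel–Cantelli along $k=2^n$, with the monotonicity of $t_k$, give $\limsup\ln t_k/\ln k\le1/s$. Now let $s\to\alpha$.

For the lower bound, reweight the law of $\xi$ by $e^{\alpha\xi}$. Its mean becomes $\nu=\psi'(\alpha)>0$. Fix $0<\epsilon<1$, and consider the event

$$
W_1,\dots,W_n\ge0,\qquad |W_n-\nu n|\le\epsilon\nu n .
$$

Its reweighted probability is bounded below for large $n$, so its true probability is at least $c^{-1}e^{-\alpha(1+\epsilon)\nu n}$. Take $n=\lfloor(1-\epsilon)\ln k/[\alpha(1+\epsilon)\nu]\rfloor$, and divide the first $k$ steps into blocks of length $n+2$. Call a block successful if the chain reaches $z_0$, then realises this event, and ends with $\eta>1$. Whatever the past, this has probability at least $k^{\epsilon-1}/c$. All blocks fail with probability at most $\exp[-k^\epsilon/(c\ln k)]$, which is summable. By (8), eventually $\ln t_k\ge(1-\epsilon)\nu n-c$. Letting $\epsilon\to0$ gives $\ln t_k/\ln k\to1/\alpha$, which is the claim. ∎

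As an example, let $A=\pm\ell$ with equal probability. Then

$$
\Delta=2\ell\tanh\ell,\qquad D=\frac{1+2\ell^2/\cosh^2\ell}{(1-2\ell\tanh\ell)^2},
$$

and logarithmic ageing ends at $\ell\approx0.772$. Beyond that point, $\alpha$ solves $\cosh^2[(1-\alpha)\ell]=(1-\alpha)\cosh^2\ell$. At $\ell=1/2$ the formulae give $r\approx1.86$ and $D\approx4.8$. Unequal slopes can thus occur when every quake is counted exactly once. The rate can also exceed one in a single ecosystem, beyond the range assumed in Ref. 4.

The proof of (i) further shows that both resident levels equal $\ln t+O(\ln\ln t)$. For exponential tails, $g(s)=s$, this gives $E(t)/\ln t\to1/2$. By (2), it is the logarithmic population growth described in Ref. 1. Counting generations instead of updates then shifts $\ln t$ by $O(\ln\ln t)$, which changes neither $r$ nor $D$.

We next remove the assumptions of sparseness and strong coupling. Take $g(s)=\sinh(s/\gamma)$ with $\gamma>0$, so that $\bar F(y)$ decays as $y^{-\gamma}$. This is the type of distribution asked about in Ref. 4.

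**Theorem 3.** *Fix any $\theta\in(0,1]$ and $C,\gamma>0$. Start from a pair whose levels are at least $z$ and differ by at most $2\ell$. There are constants $c,\kappa>0$, independent of $z$, and a coupling with the sparse model run at speed $\theta$, such that:*

*(i) If $\Delta<1$, the two models have the same states and quake times for all time, with probability at least $1-ce^{-\kappa z}$. On this event, $Q(t)/\ln t\to1/(1-\Delta)$.*

*(ii) If $\Delta\ge1$ and $0<y\le z$, then with probability at least $1-ce^{-\kappa y}$ a resident level falls below $y$ in finite time, and the models agree until it does.*

Thus a sufficiently strong pair almost certainly starts an unending ascent when $\Delta<1$. When $\Delta\ge1$, no initial strength is enough.

*Proof.* Consider a pair whose smaller level $v$ is large, and put $K=g(v)$. Both couplings lie in $[K,cK]$. Hence $x_a,x_b\ge1/c$, and the sparse model has quake rate $\theta\Lambda\ge K^{-\gamma}/c$.

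Call a link *strong* if either coupling exceeds $K^{2/3}$ in modulus. Call a mutant *exceptional* if it has two strong links, or if $|J_{ma}-J_{ba}|\le K^{5/6}$, or if $|J_{mb}-J_{ab}|\le K^{5/6}$. The density of $J$ at large $y$ is at most $cy^{-\gamma-1}$, so exceptional mutants arrive at rate at most $c(K^{-4\gamma/3}+K^{-\gamma-1/6})$.

For any other mutant, label the residents so that it has no strong link to $b$. Then $w\le K^{2/3}$ and

$$
f_m-E=x_a(J_{ma}-J_{ba})+x_bJ_{mb}.
$$

If $J_{ma}<J_{ba}-K^{5/6}$, this is negative, and both models reject the mutant. If $J_{ma}>J_{ba}+K^{5/6}$, it is at least $K^{5/6}/c$, so $1-\phi\le\exp(-K^{5/6}/c)$. In that case $J_{am}\ge J_{ma}/c$, so $R\le c$ and part (i) of the Lemma applies. The outcome is the pair $(a,m)$, as in the sparse model.

The transition rates of the two models therefore differ in total by at most $ce^{-\kappa v}\theta\Lambda$, with $\kappa=\min(1/3,1/(6\gamma))$. Use a common Poisson clock for the transitions they share. The probability that they first disagree at the $k$th quake is then at most the mean of $ce^{-\kappa Z_k}$, since $v\ge Z_k-2\ell$. Enlarge $c$ so that this bound exceeds one at low levels, and count a visit to those levels as a disagreement.

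In case (i), decrease $\kappa$ until $\psi(-\kappa)<1$. The total probability of disagreement is at most

$$
c\sum_{k\ge0}\langle e^{-\kappa(z+W_k)}\rangle=\frac{ce^{-\kappa z}}{1-\psi(-\kappa)} .
$$

In case (ii) we may assume $y\ge z_0$. Let $\tau$ be the first $k$ with $Z_k<y$. It is finite because the drift is not positive, and $Z_\tau\ge y-2\ell$. Jensen's inequality gives $\psi(-\kappa)>1$. Summing the mean increments of $e^{-\kappa Z_k}$ up to $\min(\tau,n)$ and letting $n\to\infty$ yields

$$
[\psi(-\kappa)-1]\Big\langle\sum_{k<\tau}e^{-\kappa Z_k}\Big\rangle\le e^{-\kappa(y-2\ell)},
$$

which bounds the probability of disagreement before $\tau$. ∎

It remains to compare population records with quakes. We do so for independent $J_{ab}$ and $J_{ba}$, the customary idealisation of the couplings.

**Theorem 4.** *Let the two couplings of each link be independent.*

*(i) In the sparse model, the record times of the population, divided by $T$, converge as $T\to\infty$ to a Poisson process of intensity $dt/t$. Nevertheless, $Q(t)/t$ tends almost surely to a positive constant.*

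*(ii) Let $\theta\in(0,1]$ and $C>0$ be arbitrary, and let $\bar F$ be Hölder continuous. Suppose each quake ends in an equilibrium of a nonempty subset of the species present, selected by any rule. Let $d(t)$ be the largest number of residents in any equilibrium up to time $t$. Then almost surely, for all large $t$,*

$$
\ln t\le c\,d(t)\,\ln\frac{e\,[Q(t)+1]}{d(t)} .\tag{10}
$$

By (10), a core of bounded size forces $Q(t)$ to grow at least as a power of $t$. Conversely, $Q(t)=O(\ln t)$ requires $d(t)$ to grow in proportion to $\ln t$.

*Proof.* (i) Whatever the past, a quake leaves a lone species with probability $1/2$. The history therefore splits into independent, identically distributed cycles, with two quakes each on average. Here $I=\int_0^1\!\int_0^1(q+q')^{-1}dq\,dq'<\infty$. By Theorem 1 and the renewal-reward theorem, the mean duration of a cycle is finite and $Q(t)/t$ has a positive limit.

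By (2), records of $N$ are records of $E$. The maxima of $E$ in successive cycles are independent and identically distributed, with no atom above zero. The indices of their records, divided by $T$, converge to a Poisson process of intensity $dx/x$ [12]. The $n$th cycle occurs at a time asymptotically proportional to $n$, so the times of these cycles have the same limit.

We must still exclude several records within one cycle. Let $J^*\le\infty$ be the upper end of the support of $J$. The running record of $E$ tends to $J^*/2$. A quake can produce $E>y$ only if $0<1/J_{am}<1/y-1/J^*$. Whatever the past, this has a probability $\delta(y)$, which vanishes as $y\to J^*/2$. After any quake, the mean number of further quakes in its cycle is at most two. Cycle $n$ sets a record with probability at most $1/n$. So the probability that it begins with the record above $y$ and sets two records is at most $2\delta(y)/n$. Summing over $s_1T\le n\le s_2T$, and letting first $T\to\infty$ and then $y\to J^*/2$, completes the proof of (i).

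(ii) Number the species $0,1,2,\dots$ in order of establishment. For $i<j$, the value that $J_{ij}$ takes if the two are linked has no influence on the establishment of $j$. These values may therefore be drawn in advance, and the $Y_{ij}=-\ln\bar F(J_{ij})$ are independent unit exponentials.

Suppose there are $n$ residents after quake $k$, and let $a$ be the oldest. Every nonzero coupling it receives from another resident belongs to this array. For each resident $b$, including $a$, put $q_b=\bar F(\max(J_{ab},0))$. With probability $\prod_b(\theta q_b/2)$, a mutant is linked to all residents and has $\bar F(J_{mb})<q_b/2$ for each. If $\beta$ is the Hölder exponent, such a mutant has

$$
f_m-E=\sum_bx_b(J_{mb}-J_{ab})\ge\min_b(q_b/c)^{1/\beta}.
$$

Since $\phi(y)\ge\min(y,1)/c$, the quake rate of this state satisfies

$$
\ln(1/\Lambda)\le c\Big(n+\sum_{b\ne a}Y_{ab}\Big).
$$

Put $h=n\ln[e(k+1)/n]$. For $1\le n\le k+1$, this increases with $n$ and $k$, and is at least $\max(n,\ln(k+1))$. There are at most $e^h$ possible sets of $n$ residents. For each, the sum of the $Y_{ab}$ exceeds $10h$ with probability at most $2^ne^{-5h}$, because $\langle e^{Y/2}\rangle=2$. The probability that this happens for some set is at most $e^{-3h}\le(k+1)^{-3}$, which is summable over $n\le k+1$ and $k$.

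Hence eventually $1/\Lambda\le e^{ch}$. The $j$th waiting time is $\eta_j/\Lambda$, and eventually $\eta_j\le j$. It follows that

$$
t<t_{Q(t)+1}\le O(1)+[Q(t)+1]^2e^{ch},
$$

with $h$ evaluated at $n=d(t)$ and $k=Q(t)$. Taking logarithms gives (10). ∎

The scope of these results should be kept in mind. They concern the rare-mutation process defined above, and we have not proved that the individual based model converges to it. The published simulations use a finite genome and a mutation rate high enough to maintain a cloud of mutants. They show a real deceleration, with a measured logarithmic rate near $0.26$ [4], which our formula does not describe. Theorem 4 indicates that, for independent couplings, such behaviour must be transient, involve an ever larger core, or rely on features that the limit removes. Partly reciprocal couplings with light tails at finite connectance remain open, and we prove nothing about the superconductor of Ref. 1.

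Within these limits, the statistics of quakes can be computed from the law of the interactions. In the family (3), perfect reciprocity gives the log-Poisson law. Moderate asymmetry preserves logarithmic ageing but makes it over-dispersed, and beyond the threshold $\Delta=1$ the quake count becomes a power law. Since log-Poisson records can also occur without ageing, a test of ageing should count the transitions themselves.

**Acknowledgements:**

The sparse limit was suggested by the single-link picture of invasion, which also appears in Ref. 4. The proofs use Lindley's recursion and Cramér's exponential change of measure, for which see Ref. 13.
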